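\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\MM}{\mathsf M}
\newcommand{\dd}{\mathsf d}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\title[Fractional indices of closed manifolds]{The fractional indices of closed Riemannian manifolds for Gaussian and stable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\begin{abstract}
The $\alpha$-stable index of a metric space is the largest $\beta$ for which some symmetric $\alpha$-stable field has increments of scale $\dd^{\beta/\alpha}$. For each $\alpha\in(0,2]$, the indices of closed Riemannian manifolds are shown to form exactly the set $[0,1/2]\cup\{1\}$. Every value in $[0,1/2]$, the endpoint included, is attained within one explicit family of analytic convex surfaces of revolution. The construction rests on a perturbation theorem for measure definite kernels and on a sharp estimate at the cut locus.
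\end{abstract}
\maketitle

\section{Introduction}
Let $(\MM,\dd)$ be a metric space and $\alpha\in(0,2]$. A {\em fractional stable field} of exponent $\beta>0$ is a symmetric $\alpha$-stable (S$\alpha$S) process $\{Z_x\}_{x\in\MM}$ such that
\begin{equation}\label{eq:field}
\E\exp\big(it(Z_x-Z_y)\big)=\exp\big(-|t|^\alpha\dd^\beta(x,y)\big),\qquad x,y\in\MM,\ t\in\R.
\end{equation}
For $\alpha=2$ this is, up to a constant, the fractional Brownian field with Hurst index $H=\beta/2$, and $\beta=1$ gives L\'evy's Brownian motion \cite{levy}. The exponents for which such a field exists form an interval $(0,\beta_\alpha(\MM)]$, possibly empty. We call $\beta_\alpha(\MM)$ the {\em $\alpha$-stable index} of $\MM$. The number $\beta_2(\MM)$ is the fractional index of Istas \cite{istas12}, known in metric geometry as the generalized roundness.

The index has been computed for very few Riemannian manifolds. Euclidean spaces have $\beta_2=2$. Round spheres and real hyperbolic spaces have $\beta_\alpha=1$ for all $\alpha$ \cite{istas06,istas12}. On these three model spaces the distance is a measure definite kernel \cite{takenaka81}, and Fu and Wang \cite{fuwang} used this to construct fields of Chentsov type with stationary increments for all $\beta<1$.

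For other closed manifolds the literature offers obstructions. Venet \cite{venet-cyl} proved that cylinders have index $0$, and so do Riemannian products containing a minimal closed geodesic. A closed manifold of dimension at least two with $\beta_2\ge1$ is simply connected \cite{hjorth,venet}. Kokkendorff \cite{kokk} asked whether it has to be a round sphere, and proved this for symmetric spaces. Local existence on surfaces is known \cite{aurzada}. We have found in the literature no closed manifold with a positive index other than a round sphere.

This paper determines all the values that the index takes on closed manifolds. Its contributions are the following.
\begin{enumerate}[1.]
\item We introduce the metrics
\begin{equation}\label{eq:metric}
g_{\eps,\delta}=g_0+\eps(1+\delta x_3)(x_1\,dx_2-x_2\,dx_1)^2
\end{equation}
on the unit sphere $(\Sp^2,g_0)$. For small fixed $\eps>0$ and every $\alpha$, the index passes continuously from $0$ to $1/2$ as $\delta$ increases from $0$ (Theorem \ref{thm:main}). In particular, every number in $[0,1/4]$ is the critical Hurst index of an analytic convex surface. When $\delta/\eps$ is large, $\dd^{1/2}$ is a measure definite kernel. These surfaces carry Chentsov fields with stationary increments, for all $\alpha$, exactly when $\beta\le1/2$.

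\item The main tool is a perturbation theorem (Theorem \ref{thm:open}). Below the index, $\dd^\beta$ is an interior point of the cone of kernels that arise from S$\alpha$S fields, in a norm that permits the cut locus to move. For $\alpha<2$ this cone is not described by positive definiteness, so the proof has to build the perturbed field.

\item The examples are optimal: an index greater than $1/2$ occurs only for round spheres (Proposition \ref{prop:gap}). Hence the set of indices of closed manifolds is $[0,1/2]\cup\{1\}$ for every $\alpha$ (Corollary \ref{cor:spectrum}).
\end{enumerate}

Section \ref{sec:review} collects standard facts. Section \ref{sec:main} states the main theorem and deduces it from three results, which are proved independently of each other in the remaining sections. These are the perturbation theorem (Section \ref{sec:MDK}), the estimate at the cut locus (Section \ref{sec:cut}) and the upper bound (Section \ref{sec:gap}).

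\section{Fractional stable fields}\label{sec:review}
\subsection{Admissible kernels}
Let $\calK_\alpha$ be the set of kernels $\psi$ on $\MM$ for which \eqref{eq:field} holds, with $\psi$ in place of $\dd^\beta$, for some S$\alpha$S process. A kernel is {\em measure definite} \cite{robertson} if it has the form $\mu(A_x\Delta A_y)$. Equivalently, it has the form $\|f_x-f_y\|_{L^1}$, as one sees by taking for $A_x$ the region between $0$ and the graph of $f_x$. We use the following facts; see \cite{samorodnitsky} for stable integrals and integral representations.
\begin{enumerate}[(a)]
\item $\calK_\alpha$ is a convex cone, since independent fields can be added. By tightness and Kolmogorov's theorem it is closed under pointwise limits, and hence under mixtures.
\item $\calK_\alpha$ contains $\int|f_x-f_y|^\alpha d\mu$ for real or complex $f_x\in L^\alpha(\mu)$. It therefore contains all measure definite kernels. These include all Hilbert distances, which can be written as $\E|G_x-G_y|$ with $G$ Gaussian.
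\item Every $\psi\in\calK_\alpha$ equals $\|\Phi(x)-\Phi(y)\|^2$ for some map $\Phi$ into a Hilbert space.
\item On a separable space, a continuous kernel in $\calK_1$ is measure definite.
\end{enumerate}

The Fourier expansion of $|e^{iu}-1|^\alpha$ is a positive multiple of $\sum_{l\ge1}c_l(1-\cos lu)$, where $c_l\ge0$, $c_1>0$, $c_l=O(l^{-1-\alpha})$ and $\sum c_l=1$. Put
\begin{equation}\label{eq:h}
h(u)=\sum_{l\ge1}c_l\big(1-e^{-l^\alpha u}\big).
\end{equation}
Applying (b) to $f_x=\exp(it^{1/\alpha}Z_x)$, as in \cite{mendel}, we get
\begin{equation}\label{eq:sub}
\psi\in\calK_\alpha\ \Longrightarrow\ h(t\psi)\in\calK_\alpha\quad\text{for all }t>0.
\end{equation}
Integration against $t^{-1-\gamma}dt$ gives $\psi^\gamma\in\calK_\alpha$ for $0<\gamma<1$. Together with (a), this shows that $\dd^\beta\in\calK_\alpha$ if and only if $\beta\le\beta_\alpha(\MM)$.

\subsection{Notations}
Manifolds are smooth and connected, and $\dd$ is the geodesic distance. For $x\ne y$, the first variation formula states that, as $s\downarrow0$,
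\begin{equation}\label{eq:first}
\dd(\exp_xsu,\exp_ysw)=\dd(x,y)+s\min_\gamma\big(\ip{\gamma'_y,w}-\ip{\gamma'_x,u}\big)+o(s).
\end{equation}
The minimum is over the minimizing geodesics from $x$ to $y$, whose unit velocities at the two ends are $\gamma'_x$ and $\gamma'_y$.

For a kernel $P$ on a closed surface, $[P]_s$ denotes the norm of the operator $f\mapsto\int f(x)P(x,\cdot)\,dx$ from $L^2$ to the Sobolev space $H^s$. Multiplication of $P$ by a smooth function of $(x,y)$ is bounded for this norm, because such a function is a rapidly convergent sum of products $u(x)v(y)$. We write $A\lesssim B$ for $A\le CB$.

\section{A new family of index spaces}\label{sec:main}
Let $\MM_{\eps,\delta}$ be $\Sp^2$ with the metric \eqref{eq:metric}. For small $\eps,\delta$ its curvature is positive, so it is isometric to a smooth convex surface of revolution in $\R^3$. For $\eps>0$ it is not round: its meridians are closed geodesics of length $2\pi$, while its area exceeds $4\pi$.

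\begin{theorem}\label{thm:main}
There is $c_*>0$ such that the following hold for all $\eps\in(0,c_*^2]$ and $\alpha\in(0,2]$.
\begin{enumerate}[(i)]
\item If $\eps/c_*\le\delta\le c_*$, then $\dd^{1/2}$ is measure definite on $\MM_{\eps,\delta}$, and $\beta_\alpha(\MM_{\eps,\delta})=1/2$.
\item $\beta_\alpha(\MM_{\eps,0})=0$.
\item The map $\delta\mapsto\beta_\alpha(\MM_{\eps,\delta})$ is continuous from $[0,c_*]$ onto $[0,1/2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:gap}, all these indices are at most $1/2$.

(i) The round distance $\dd_0$ is measure definite, and it satisfies \eqref{eq:R} by Proposition \ref{prop:cut}. So Theorem \ref{thm:open} applies to the round sphere with $\alpha=p=1$ and $\beta=1/2$. Take $P=\dd^{1/2}-\dd_0^{1/2}$. Near the diagonal, $\dd^2-\dd_0^2$ is $O(\eps)$ in every $C^k$ norm, and it vanishes to second order on the diagonal. Hence $|\nabla^iP|\lesssim\eps\,\dd_0^{1/2-i}$ there. With Proposition \ref{prop:cut}, the norm \eqref{eq:norm} satisfies
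\[
\|P\|_{1/2}\lesssim(\eps/\delta)^{1/2}\le c_*^{1/2}.
\]
For small $c_*$ we obtain $\dd^{1/2}\in\calK_1$, and (d) and (b) finish the proof.

(ii) Use longitude $\phi$ and latitude $u$ as coordinates; $u$ is arc length along meridians. Half of the equator has length $\pi\sqrt{1+\eps}>\pi$. So there are short opposite arcs $I,J$ of the equator such that no minimizing geodesic from $I$ to $J$ follows the equator. Reflection in the equator is an isometry. Such a geodesic therefore stays in one hemisphere, since otherwise reflecting a part of it would give a broken minimizer. Its mirror image is minimizing too, and by Clairaut's relation it meets the equator at the same angle at both ends. Thus \eqref{eq:first} becomes
\[
\dd\big((\phi,su),(\phi',sw)\big)=\dd\big((\phi,0),(\phi',0)\big)-s\,q(\phi,\phi')\,|u+w|+o(s),
\]
with $q>0$ on $I\times J$.

Suppose that $\dd^\beta=\|\Phi(x)-\Phi(y)\|^2$ for some $\beta\in(0,1)$. Take a nonzero $\varphi\in C_c^\infty(\R)$ orthogonal to polynomials of degree at most $2$, and set
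\[
\Psi=\int_I\!\int\varphi(u)\Phi(\phi,su)\,du\,d\phi,\qquad
\Psi'=\int_J\!\int\varphi(-w)\Phi(\phi',sw)\,dw\,d\phi'.
\]
Taylor's formula gives
\[
\|\Psi\|^2\lesssim\iint_{I\times I}\min\big(s^\beta,s^3|\phi-\phi'|^{\beta-3}\big)\,d\phi\,d\phi'\lesssim s^{1+\beta},
\]
and the same holds for $\Psi'$. But $\iint|u-w|\varphi(u)\varphi(w)\,du\,dw<0$, so by dominated convergence $\ip{\Psi,\Psi'}/s$ has a nonzero limit. This contradicts the Cauchy--Schwarz inequality. By (c), the index is $0$.

(iii) By (a) the map is upper semicontinuous. Let $\delta_0>0$ and $0<\beta<p=\beta_\alpha(\MM_{\eps,\delta_0})$. By Proposition \ref{prop:cut}, Theorem \ref{thm:open} applies to $\MM_{\eps,\delta_0}$. Let $P=\dd_{\eps,\delta}^\beta-\dd_{\eps,\delta_0}^\beta$, and let $\delta\to\delta_0$. The first term of \eqref{eq:norm} tends to $0$, as in (i). Moreover $[\chi P]_0\to0$, while $[\chi P]_{5/2}$ stays bounded by Proposition \ref{prop:cut}. Since $\beta<1/2$, interpolation gives $[\chi P]_{2+\beta}\to0$. Hence $\beta_\alpha(\MM_{\eps,\delta})\ge\beta$ for $\delta$ near $\delta_0$. This proves lower semicontinuity at $\delta_0>0$, and at $0$ it follows from (ii). The range is $[0,1/2]$ by the intermediate value theorem.
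\end{proof}

Circles and round spheres have index $1$. Theorem \ref{thm:main} and Proposition \ref{prop:gap} thus give the following.

\begin{corollary}\label{cor:spectrum}
For every $\alpha\in(0,2]$,
\[
\{\beta_\alpha(\MM):\MM\text{ a closed Riemannian manifold},\ \dim\MM\ge1\}=[0,1/2]\cup\{1\}.
\]
\end{corollary}

\begin{corollary}\label{cor:chentsov}
Let $\MM$ be a surface as in Theorem \ref{thm:main}(i), let $o\in\MM$, and let $0<\beta\le1/2$. There are a measure $\mu$ and sets $\{A_x\}_{x\in\MM}$ with the following property for every $\alpha\in(0,2]$. If $M_\alpha$ is an S$\alpha$S random measure with control measure $\mu$, then the Chentsov field $Z_x=M_\alpha(A_x\Delta A_o)$ satisfies \eqref{eq:field}, and
\[
\{Z_{gx}-Z_{go}\}_{x\in\MM}\stackrel d=\{Z_x\}_{x\in\MM}\quad\text{for every isometry }g.
\]
\end{corollary}
\begin{proof}
Since $\dd^\beta\in\calK_1$, we can write $\dd^\beta=\mu'(A'_x\Delta A'_y)$. Let $\mu$ be the product of $\mu'$ and the Haar probability measure of the compact isometry group. Put $A_x=\{(e,g):e\in A'_{g^{-1}x}\}$. The group acts on the second factor and preserves $\mu$. We have $A_{gx}=gA_x$ and $\mu(A_x\Delta A_y)=\dd^\beta(x,y)$. The integrand of $Z_{gx}-Z_{go}$ is the indicator of $g(A_x\Delta A_o)$, multiplied by a $\pm1$-valued function that does not depend on $x$. By symmetry of $M_\alpha$, this factor does not affect the law.
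\end{proof}

\begin{remark}
Sub-Gaussian fields on these surfaces reach only $\beta\le\alpha/4$, so the stable case does not follow from the Gaussian one by subordination. All our examples are surfaces. We do not decide which values in $(0,1/2]$, if any, occur in a given dimension $n\ge3$.
\end{remark}

\section{Perturbations of measure definite kernels}\label{sec:MDK}
In this section $\MM\subset\R^3$ is a smooth closed surface, and $\rho(x,y)=|x-y|$ is the chordal distance. Fix $r_0\in(0,1)$, smaller than the width of a tubular neighborhood of $\MM$, such that $\dd^2$ is smooth and $\dd\le2\rho$ on $\{\rho\le3r_0\}$. Fix a smooth function $\chi$ of $\rho$ that equals $0$ for $\rho\le r_0$ and $1$ for $\rho\ge2r_0$. For a continuous symmetric kernel $P$ vanishing on the diagonal, put
\begin{equation}\label{eq:norm}
\|P\|_\beta=\max_{0\le i\le8}\ \sup_{0<\rho\le2r_0}\rho^{i-\beta}|\nabla^iP|+[\chi P]_{2+\beta}.
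\end{equation}

\begin{theorem}\label{thm:open}
Let $0<\beta<p\le1$ and $\beta\le1/2$. Assume that $\dd^p\in\calK_\alpha$ and that, for some $N$,
\begin{equation}\label{eq:R}
[\chi F(\dd)]_{5/2}\lesssim\|F\|_{C^N}\qquad\text{for all }F\in C^N(\R).
\end{equation}
Then $\dd^\beta+P\in\calK_\alpha$ whenever $\|P\|_\beta$ is sufficiently small.
\end{theorem}

We first construct, at each scale $s$, a measure definite kernel to which any small, sufficiently regular kernel vanishing near the diagonal can be added. We then extract a mixture of these kernels from $\dd^\beta$.

\subsection{Kernels at a single scale}
Let $C(r)=(1-r)_+^4(4r+1)$. As a radial function on $\R^3$, it has a positive Fourier transform comparable to $(1+|\xi|)^{-6}$ \cite[Chapter 10]{wendland}. Put
\[
k=\sqrt{1-(C+C^2)/2}.
\]
Then $k$ is nondecreasing, $k(r)\lesssim r$, and $k(r)=1$ for $r\ge1$.

Let $\Delta\ge0$ be the Laplacian of $\MM$, and let $\Lambda_s=(1+s^2\Delta)^2$. For $0<s\le r_0$, an {\em $s$-atom} is a continuous symmetric kernel $E$ that vanishes on $\{\rho<s\}$ and satisfies
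\[
\|\Lambda_sE\Lambda_s\|_{L^2\to L^2}\le s^2.
\]
If $E$ is an $s$-atom and $s/2\le s'\le s$, then $E/4$ is an $s'$-atom.

\begin{lemma}\label{lem:atom}
Atoms are uniformly bounded. There is $a_0>0$ such that $k(\rho/s)+aE$ is measure definite for every $s$-atom $E$ and every $|a|\le a_0$.
\end{lemma}
\begin{proof}
Write $C_s=C(\rho/s)$. The reproducing kernel Hilbert space of $C(|\cdot|/s)$ on $\R^3$ has squared norm comparable to $s^{-3}\sum_{i\le3}s^{2i}\|\nabla^iu\|_2^2$. Extend $u\in C^\infty(\MM)$ constantly along the normals, and cut it off at distance $s$ from $\MM$. By elliptic regularity the extension has norm $\lesssim s^{-1}\|\Lambda_su\|_2$ in that space. By duality, for $f\in C^\infty(\MM)$,
\[
s^2\|\Lambda_s^{-1}f\|_2^2\lesssim\iint C_s(x,y)f(x)f(y)\,dx\,dy.
\]
The left-hand side dominates $|\ip{Ef,f}|$. Hence, with $D=-4aE$ and $|a|$ small, both $C_s+D$ and $C_s-D$ are positive definite. In particular $|D|\le1$.

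By the Schur product theorem, $C_s^2-D^2$ is positive definite. So is
\[
R=\tfrac12(C_s+D)+\tfrac12\big(C_s^2-\tfrac18D^2\big),
\]
and $R(x,x)=1$. Thus $\sqrt{1-R}$ is a Hilbert distance. Where $D\neq0$ we have $C_s=0$, and so $1-R=(1-D/4)^2$. It follows that $\sqrt{1-R}=k(\rho/s)+aE$ everywhere.
\end{proof}

Correcting a covariance by its Schur powers, in order to undo a nonlinear function, is an idea from Krivine's proof of Grothendieck's inequality \cite{krivine}.

Set $K=8^{1/p}$ and $s_j=2^{-j}r_0/K$ for $j\ge0$. Let $N_j(P)$ be the supremum of $\max_{i\le8}\rho^i|\nabla^iP|$ over the set $Ks_j\le\rho\le\min(4Ks_j,2r_0)$.

\begin{lemma}\label{lem:decomp}
If $\|P\|_\beta<\infty$, then $P=\sum_j\lambda_jE_j$, where $E_j$ is an $s_j$-atom and
\[
0\le\lambda_j\lesssim N_j(P)+s_j^\beta[\chi P]_{2+\beta}\lesssim s_j^\beta\|P\|_\beta.
\]
\end{lemma}
\begin{proof}
Split $(1-\chi)P$, by a dyadic partition of unity in $\rho$, into pieces supported in $\{Ks_j\le\rho\le4Ks_j\}$. By Schur's test, the $j$th piece is $O(N_j(P))$ times an $s_j$-atom.

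Let $P'=\chi P$. Let $\Pi_j$ be the spectral projection of $\Delta$ on $[0,s_j^{-2}]$, with $\Pi_{-1}=0$, and put
\[
D_j=\Pi_jP'\Pi_j-\Pi_{j-1}P'\Pi_{j-1}=(\Pi_j-\Pi_{j-1})P'\Pi_j+\Pi_{j-1}P'(\Pi_j-\Pi_{j-1}).
\]
Since $P'$ is symmetric, $\|\Lambda_{s_j}D_j\Lambda_{s_j}\|\lesssim s_j^{2+\beta}[P']_{2+\beta}$. Multiply each $D_j$ by a fixed smooth function of $\rho$ that equals $0$ for $\rho\le s_0$ and $1$ for $\rho\ge r_0$. This preserves the bound, because $\Lambda_su\Lambda_s^{-1}$ has norm $\lesssim\|u\|_{C^4}$ uniformly in $s$. The resulting multiples of atoms sum to $P'$ as operators. The series converges uniformly by Lemma \ref{lem:atom}, so the identity holds pointwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:open}}
Let $X,Y$ be independent positive random variables with distribution functions $h(r^p)$ and $k(r)$. Note that $Y\le1$. The distribution function of $XY$ can be written in two ways:
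\begin{equation}\label{eq:two}
G(r)=\E\,h\big((r/Y)^p\big)=\E\,k(r/X).
\end{equation}
Fix $q\in(\beta,p)$. We have $\sum c_ll^{\alpha q/p}<\infty$ and $\E Y^{-q}<\infty$. So \eqref{eq:h} gives
\[
G(r)\lesssim r^q,\qquad 1-G(r)\le e^{-r^p},\qquad |(r\partial_r)^iG(r)|\lesssim r^qe^{-r^p/2}\quad(i\ge1).
\]
Define $F_T(r)=\int_0^TG(r/t)\,t^{\beta-1}dt$. Then $F_\infty(r)=cr^\beta$ with $0<c<\infty$. Uniformly in $T\in(0,r_0]$,
\begin{equation}\label{eq:FT}
|(r\partial_r)^iF_T(r)|\lesssim\min(r,T)^\beta e^{-(r/T)^p/4},\qquad i\ge1.
\end{equation}
For $r\ge T$, the same bound holds for $|F_T(r)-F_T(\infty)|$.

By the first expression in \eqref{eq:two}, together with \eqref{eq:sub},
\begin{equation}\label{eq:large}
c\,\dd^\beta-F_T(\dd)=\int_T^\infty G(\dd/t)\,t^{\beta-1}dt\in\calK_\alpha.
\end{equation}
By the second expression,
\[
F_T(\rho)=\int k(\rho/s)\,m(ds),\qquad m(ds)=\int_0^T\PP(tX\in ds)\,t^{\beta-1}dt.
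\]
Let $m_j=m((s_j/2,s_j])$. Keep only the term $l=1$ of \eqref{eq:h}, and only the values of $t$ between $\frac12\min(s_j,T)$ and $\min(s_j,T)$. This gives
\begin{equation}\label{eq:mj}
m_j\gtrsim\min(s_j,T)^\beta e^{-(s_j/T)^p}\ge(s_jT)^\beta e^{-(s_0/T)^p}.
\end{equation}

We apply Lemma \ref{lem:decomp} to $P_T=F_T(\dd)-F_T(\rho)$. Near the diagonal, $\dd^2-\rho^2$ is smooth and $O(\rho^4)$, so $|\nabla^i\log(\dd/\rho)|\lesssim\rho^{2-i}$. Write
\[
P_T=\log(\dd/\rho)\int_0^1(r\partial_rF_T)(\rho^{1-u}\dd^u)\,du.
\]
Since $K^p=8$, the bounds \eqref{eq:FT} and \eqref{eq:mj} yield
\[
N_j(P_T)\lesssim s_j^2\min(s_j,T)^\beta e^{-2(s_j/T)^p}\lesssim T^2m_j.
\]
Next, $F_T-F_T(\infty)$ has $C^N$ norm $\lesssim T^\beta e^{-2(s_0/T)^p}$ on $[r_0,\infty)$. We may assume $N\ge3$. Extend this function to $\R$ with comparable norm, and use \eqref{eq:R} and the smoothness of $\rho$ off the diagonal. We obtain
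\[
s_j^\beta[\chi P_T]_{2+\beta}\lesssim e^{-(s_0/T)^p}m_j.
\]

Fix $T$ small, and then take $\|P\|_\beta$ small depending on $T$. By Lemma \ref{lem:decomp} and \eqref{eq:mj}, we have $P_T+cP=\sum_j\lambda_jE_j$ with $\lambda_j\le a_0m_j/4$ for all $j$. Put $E_s=(\lambda_j/m_j)E_j$ for $s\in(s_j/2,s_j]$, and $E_s=0$ for $s>s_0$. By Lemma \ref{lem:atom},
\[
F_T(\dd)+cP=\int\big(k(\rho/s)+E_s\big)\,m(ds)\in\calK_\alpha.
\]
Adding \eqref{eq:large} gives $c(\dd^\beta+P)\in\calK_\alpha$.\qed

\section{An estimate at the cut locus}\label{sec:cut}
Here $\dd$ is the distance of $\MM_{\eps,\delta}$ and $\dd_0$ is the round distance. Norms refer to the round metric; they are equivalent to those of $\MM_{\eps,\delta}$.

\begin{proposition}\label{prop:cut}
Let $\chi$ be a smooth function on $\Sp^2\times\Sp^2$ that vanishes near the diagonal. There is $N$ such that, uniformly in all sufficiently small $\eps,\delta>0$,
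\[
[\chi F(\dd_0)]_{5/2}\lesssim\|F\|_{C^N},\qquad
\big[\chi\,(F(\dd)-F(\dd_0))\big]_{5/2}\lesssim(\eps/\delta)^{1/2}\|F\|_{C^N}.
\]
\end{proposition}

The corner of $\dd$ along the cut locus accounts for two derivatives. The remaining half derivative comes from the curvature of the cut locus, which the term $\delta x_3$ in \eqref{eq:metric} bends into an arc close to a parabola.

\begin{proof}
Let $N$ be large and $\|F\|_{C^N}\le1$. Put $\tau=\dd_0(-x,y)$ and $r=(x_1^2+x_2^2)^{1/2}$. By Klingenberg's theorem the injectivity radius is $\pi-O(\eps)$. So on the part of the support of $\chi$ where $\tau\ge1/4$, the function $\dd-\dd_0$ is smooth and $O(\eps)$ with all its derivatives. We may therefore assume that $\chi$ is supported in $\{\tau\le1/2\}$ and equals $1$ on $\{\tau\le1/4\}$.

\medskip\noindent{\em Step 1: a generating family.}
Let $\mu(p,q)=p_1q_2-p_2q_1$. For $|\dd_0(p,q)-\pi/2|\le1$, the function $\dd-\dd_0$ is real-analytic in $(p,q,\eps,\delta)$. It vanishes for $\eps=0$ and is nonnegative for $\eps>0$. It also vanishes on the smooth hypersurface $\{\mu=0\}$, where $p$ and $q$ lie on a common meridian circle. Being nonnegative, it vanishes there to second order. Hence
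\[
\dd(p,q)=\dd_0(p,q)+\eps\,\mu(p,q)^2A(p,q),
\]
with $A$ analytic in $(p,q,\eps,\delta)$. Every path from $x$ to $y$ crosses the great circle orthogonal to $x$. So $\dd(x,y)=\min_{v\perp x}S$, where
\begin{equation}\label{eq:S}
S=\pi-\arcsin\ip{v,y}+\eps\big(\mu(x,v)^2A(x,v)+\mu(v,y)^2A(v,y)\big).
\end{equation}

By rotation invariance we may compute with $x=(r,0,z)$, where $(r,z)=(\sin\theta,\cos\theta)$ and $\theta\in[0,\pi]$. Write $v=(-z\sin\vartheta,\cos\vartheta,r\sin\vartheta)$, so that $\mu(x,v)=r\cos\vartheta$. Along $t\mapsto x\cos t+v\sin t$, the form $x_1dx_2-x_2dx_1$ equals $\mu(x,v)\,dt$. Differentiating lengths in $\eps$ therefore gives, at $\eps=0$,
\begin{equation}\label{eq:A}
A(x,v)+A(v,-x)=\frac12\int_0^\pi\big(1+\delta(z\cos t+v_3\sin t)\big)dt=\frac\pi2+\delta r\sin\vartheta.
\end{equation}

\medskip\noindent{\em Step 2: away from the cut locus.}
Let $L$ be a large constant. Consider an annulus $\tau\asymp\tau_0$ around $-x$ with $\tau_0\ge L\eps r^2$, and rescale it to unit size. In these coordinates the last term of \eqref{eq:S}, divided by $\tau_0$, is
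\[
O\big(\eps(r+\tau_0)^2/\tau_0\big)=O(1/L+\eps),
\]
together with its derivatives. The function $-\tau_0^{-1}\arcsin\ip{v,y}$ has a unique, uniformly nondegenerate minimum in $v$. By the implicit function theorem,
\begin{equation}\label{eq:outer}
|\nabla_y^i(\dd-\dd_0)|\lesssim\eps(r+\tau)^2\tau^{-i}\lesssim\min(\eps,\tau)\,\tau^{-i}
\qquad(i\le3,\ \tau\ge L\eps r^2).
\end{equation}

For the remaining region we use the Mercator coordinates
\[
\Pi(\xi)=(\sech\xi_2\cos\xi_1,\ \sech\xi_2\sin\xi_1,\ \tanh\xi_2),
\]
in which $g_0=r^2|d\xi|^2$. Write
\[
x=\Pi(\xi),\qquad y=-\Pi(\xi+\eta),\qquad \eta=\ell\omega,\qquad \ell=\eps r,\qquad \kappa=\delta r.
\]
For bounded $\omega$ we have $\tau=(1+O(\eps))\eps r^2|\omega|$. Let $\chi_1(\omega)$ be a smooth cutoff that equals $1$ for $|\omega|\le2L$ and $0$ for $|\omega|\ge3L$. Put
\[
T=\chi_1(\omega)\,(F(\dd)-F(\pi)).
\]

By \eqref{eq:outer}, the kernel $T'=\chi\,(F(\dd)-F(\dd_0))-T$ satisfies $|\nabla^i_yT'|\lesssim\min(\eps,\tau)\tau^{-i}$ for $i\le3$. By Schur's test, its dyadic piece at $\tau\asymp\tau_0$ has norm $[\,\cdot\,]_i\lesssim\min(\eps,\tau_0)\tau_0^{2-i}$. Interpolating between $i=2$ and $i=3$, we get
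\[
[T']_{5/2}\lesssim\sum_{\tau_0\text{ dyadic}}\min(\eps,\tau_0)\,\tau_0^{-1/2}\lesssim\eps^{1/2}.
\]
The same argument, with $\tau$ in place of $\min(\eps,\tau)$, bounds $\chi\,(F(\dd_0)-F(\pi))$. This proves the first assertion. It remains to show that $[T]_{5/2}\lesssim(\eps/\delta)^{1/2}$.

\medskip\noindent{\em Step 3: the shape of the cut locus.}
For $x=(r,0,z)$ we have
\[
-y=\frac{(r\cos\eta_1,\ r\sin\eta_1,\ z\cosh\eta_2+\sinh\eta_2)}{\cosh\eta_2+z\sinh\eta_2}.
\]
Thus
\[
-\ip{v,y}/r=\eta_1\cos\vartheta+\eta_2\sin\vartheta+O(|\eta|^2),\qquad \mu(v,y)/r=\cos\vartheta+O(|\eta|),
\]
and both are analytic in $(\vartheta,\eta,\theta)$, also at $\theta=0,\pi$. It follows that $\Gamma=(S-\pi)/(\eps r^2)$ is analytic in $(\vartheta,\omega,\theta,\eps,\delta)$, including where $\eps r=0$. By \eqref{eq:A},
\begin{equation}\label{eq:Gamma}
\Gamma=\omega_1\cos\vartheta+\omega_2\sin\vartheta+\Big(\frac\pi2+\kappa\sin\vartheta\Big)\cos^2\vartheta\qquad\text{for }\eps=0.
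\end{equation}
For $r=0$ and any $\eps$, the same formula holds with the factor in parentheses replaced by $A(x,v)+A(v,-x)$. At a pole this factor does not depend on $\vartheta$, by rotation invariance. Let $V=\min_\vartheta\Gamma$, so that $\dd=\pi+\eps r^2V$.

For $\eps=\delta=0$, putting $t=\cos\vartheta$ reduces the problem to minimizing the strictly convex function $\omega_1t-|\omega_2|\sqrt{1-t^2}+\pi t^2/2$. There are three cases. In each of them the stated form of $V$ holds near the given $\omega$ for all small $\eps,\delta$. The functions $g,a,b$ below are analytic in $\omega$ and in the parameters, and all bounds are uniform by compactness.
\begin{itemize}
\item Off the segment $[-\pi,\pi]\times\{0\}$ there is one nondegenerate minimum, and $V$ is analytic.
\item Inside the segment there are two nondegenerate minima, with $t=-\omega_1/\pi$. Then $V=g-|b|$, with $\partial b/\partial\omega_2\ne0$.
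\item At $(\pm\pi,0)$ there is one quartic minimum. Its unfolding by $\cos\vartheta$, $\sin\vartheta$ and the constants is versal. By the analytic versality theorem \cite[\S8]{agv},
\[
V=g+Q(a,b),\qquad Q(a,b)=\min_{u\in\R}(u^4-au^2+bu),
\]
where $(a,b)$ are local coordinates in the $\omega$-plane.
\end{itemize}
The function $Q$ satisfies $Q(\sigma^2a,\sigma^3b)=\sigma^4Q(a,b)$. Away from the origin it is smooth on each closed half-plane $\pm b\ge0$. There are two minimizers exactly when $b=0<a$. So the curves $\{b=0\}$ fit together into a graph $\omega_2=B(\omega_1)$ over $|\omega_1|<\pi+3c_0$, for some $c_0>0$, and $B$ is analytic in $(\omega_1,\theta,\eps,\delta)$.

We claim that $B=0$ if $r=0$ or $\delta=0$. By analyticity it suffices to check this for small $\omega_1$. For $r=0$, the symmetry $\vartheta\mapsto-\vartheta$ shows that the two minima are equal on $\omega_2=0$. For $\delta=0$ we may assume further that $\eps>0$ and that $x$ is near the equator. The two local minima then correspond to paths passing near the two poles. If $\omega_2=0$, then $y_3=-x_3$, and a half-turn about a horizontal axis exchanges $x$ and $y$. It is an isometry of $\MM_{\eps,0}$ and it exchanges the poles. So the two minima are again equal, which proves the claim.

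Therefore $B=\kappa\widetilde B$ with $\widetilde B$ analytic. By \eqref{eq:Gamma}, when $\eps=0$ the two minimal values differ by $2\sqrt{1-t^2}\,(\omega_2+\kappa t^2)$, to first order in $(\omega_2,\kappa)$. Hence, in every $C^k$ norm,
\begin{equation}\label{eq:B}
\widetilde B=-\omega_1^2/\pi^2+O(\eps+\delta).
\end{equation}

\medskip\noindent{\em Step 4: averages over the cut locus.}
Fix a unit square $\Omega$ in the $\xi$-plane. Let $r_*,\ell_*,\kappa_*$ be the values of $r,\ell,\kappa$ at its center. Near $\Omega$, the function $\log(r/r_*)$ is bounded with all its derivatives, uniformly in $\Omega$. Put $\gamma(\xi_2,s)=\ell\kappa\widetilde B(s/\ell)$. For an amplitude $w(\xi,s)$, define
\[
R_wf(\xi')=\int_\Omega f(\xi)\,w(\xi,\eta_1)\,\boldsymbol\delta\big(\eta_2-\gamma(\xi_2,\eta_1)\big)\,d\xi,\qquad\eta=\xi'-\xi,
\]
where $\boldsymbol\delta$ is the Dirac mass. Let $w_0$ be a smooth function of $s/\ell$ that equals $1$ for $|s/\ell|\le\pi+c_0$ and $0$ for $|s/\ell|\ge\pi+2c_0$.

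We use the following standard theorem \cite[Chapter XI, \S3]{stein}. An operator on $\R^2$ with kernel $\psi\,\boldsymbol\delta(\Theta)$, where $\psi(X,X')\in C_c^\infty$, maps $L^2$ to $H^{1/2}$ if
\[
\det\begin{pmatrix}0&\nabla_{X'}\Theta\\ \nabla_X\Theta&\nabla_X\nabla_{X'}\Theta\end{pmatrix}\neq0
\]
on the support of the kernel. The bound is uniform when the size of the support, the derivatives of $\psi$ and $\Theta$, and the inverse of this determinant are uniformly bounded.

Center the coordinates at $\Omega$ and substitute $\xi=(\ell_*X_1,\ell_*\kappa_*X_2)$, and likewise for $\xi'$. Then $R_{w_0}$ becomes $\ell_*$ times an operator of the above kind, applied to a function supported in the image of $\Omega$. Its kernel is supported in $|X-X'|\lesssim1$, and
\[
\Theta=X_2'-X_2-(r/r_*)^2\,\widetilde B\big((X_1'-X_1)r_*/r\big).
\]
By \eqref{eq:B}, the determinant has absolute value $2/\pi^2+O(\eps+\delta)$. Apply the theorem on unit squares in $X$, sum using bounded overlap, and undo the substitution. With $|D|^{1/2}$ the usual Fourier multiplier, this gives
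\begin{equation}\label{eq:radon}
\big\||D|^{1/2}R_{w_0}\big\|_{L^2\to L^2}\lesssim\ell_*(\ell_*\kappa_*)^{-1/2}=(\eps/\delta)^{1/2}.
\end{equation}

Call $w$ a {\em bump} if, for some $\ell'\lesssim\ell_*$, each $w(\xi,\cdot)$ is supported in an interval of length $\ell'$ on which $w_0=1$, and $|\partial_s^iw|\le(\ell')^{-i}$ for $i\le2$. The interval may depend on $\xi$, and only measurability in $\xi$ is required. We show that \eqref{eq:radon} holds uniformly for all bumps.

Write $w(\xi,s)=\int\widehat w(\xi,u)e^{ius}du$. Then $\int\sup_\xi|\widehat w(\xi,u)|\,du\lesssim1$, and
\[
R_wf(\xi')=\int e^{iu\xi_1'}\,R_{w_0}\big(e^{-iu\xi_1}\widehat w(\cdot,u)f\big)(\xi')\,du.
\]
Multiplication by $e^{iu\xi'_1}$ commutes with $|D_2|^{1/2}$, so we get the desired bound for $|D_2|^{1/2}R_w$. Next, $|\partial_s\gamma|\lesssim\kappa$ is small and $|\partial_s^2\gamma|\lesssim1/\ell$. Hence $\eta_1+\eta_2$ is also a parameter on the curve, and $w$ satisfies the same bounds in this parameter, up to a constant. The same argument then bounds $|D_1-D_2|^{1/2}R_w$. The two bounds together give \eqref{eq:radon} for $w$.

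\medskip\noindent{\em Step 5: summation.}
We have $T=r\ell\,W(\eta/\ell)$, where
\[
W=\chi_1\widetilde F(V),\qquad \widetilde F(u)=\frac{F(\pi+\eps r^2u)-F(\pi)}{\eps r^2}.
\]
The function $W$ also depends on $\xi_2$, and $\widetilde F$ is uniformly bounded in $C^N$ on bounded sets. Near the curve use the coordinates $(\omega_1,\zeta)$, with $\zeta=\omega_2-B(\omega_1)$. Then $b$ is $\zeta$ times a nonvanishing smooth function.

Take a partition of unity subordinate to the three cases of Step 3. Near each endpoint, split $\widetilde F(g+Q)-\widetilde F(g)$ further by a dyadic partition adapted to the dilations $(\sigma^2a,\sigma^3b)$. This writes $W$ as a function $W_0$, uniformly bounded in $C^3$, plus a bounded number of pieces $W_\sigma$ for each dyadic $\sigma\le1$. Each $W_\sigma$ is continuous. It is supported in a box within $\{|\omega_1|\le\pi+c_0\}$, of length $O(\sigma^2)$ in $\omega_1$, on which $|\zeta|\lesssim\sigma^3$. On each side of $\zeta=0$,
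\[
|\partial_{\omega_1}^i\partial_\zeta^jW_\sigma|\lesssim\sigma^{4-2i-3j},\qquad i+j\le4.
\]

Consider a second distributional derivative of $\ell W_\sigma(\eta/\ell)$ with respect to $\eta$. Its singular part comes from the jump of $\partial_\zeta W_\sigma$. It is $O(\sigma)$ times the kernel of some $R_w$ with $w$ a bump. Its regular part is an integral, over $|t|\lesssim\ell_*\sigma^3$, of kernels carried by the curves $\eta_2=\gamma+t$. Each of these is $O(\ell_*^{-1}\sigma^{-2})$ times a translate of such a kernel. By Step 4, the composition of this derivative with $|D|^{1/2}$ has norm $\lesssim\sigma(\eps/\delta)^{1/2}$. This is summable in $\sigma$.

By Schur's test and interpolation, $\ell W_0(\eta/\ell)$ has norm $\lesssim\ell_*^{1/2}$ from $L^2$ to $H^{5/2}$. Also, $\ell W(\eta/\ell)$ has norm $\lesssim\ell_*^3$ on $L^2$. Altogether, $T$ maps $L^2(\Omega)$ to $H^{5/2}(\R^2)$ with norm $\lesssim r_*(\eps/\delta)^{1/2}$.

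Returning to the metric $r^2|d\xi|^2$ multiplies this bound by $O(r_*^2\cdot r_*^{-5/2})$. So the part of $T$ with $x\in\Pi(\Omega)$ has $[\,\cdot\,]_{5/2}\lesssim r_*^{1/2}(\eps/\delta)^{1/2}$. Each strip $|\xi_2-j|\le1/2$ of the cylinder is covered by seven unit squares, and $\sum_{j\in\mathbb Z}(\sech j)^{1/2}<\infty$. This completes the proof.
\end{proof}

\section{An upper bound for the index}\label{sec:gap}
\begin{proposition}\label{prop:gap}
A closed Riemannian manifold of dimension $n\ge2$ with $\beta_\alpha(\MM)>1/2$ is a round sphere.
\end{proposition}

We use two published results. The first is due to Albano and Cannarsa \cite{albano}. Let $u$ be semiconcave near $x$, and let $D^*$ be the set of limits of its gradients at $x$. If $u$ is not differentiable at $x$, and the boundary of the convex hull of $D^*$ is not contained in $D^*$, then a nonconstant Lipschitz arc of points of nondifferentiability starts at $x$. The second is the theorem of Green, Berger, Kazdan, Weinstein and Yang \cite{besse,yang}. If the cut locus of every point is a single point, at a fixed distance, then the manifold is a round sphere.

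\begin{proof}
By (c), $\dd^\beta=\|\Phi(x)-\Phi(y)\|^2$ for some $\beta\in(1/2,1)$. Fix $y$. Let $\Sigma$ be the set of points joined to $y$ by at least two minimizing geodesics.

\medskip\noindent{\em Step 1: $\Sigma$ has zero one-dimensional Hausdorff measure.}
Work in a small coordinate ball $U$ at positive distance from $y$. Let $\varphi\in C_c^\infty(\R^n)$ be orthogonal to polynomials of degree at most $n+1$, and put $\Psi_s(x)=\int\varphi(u)\Phi(x+su)\,du$. By Taylor's formula,
\[
|\ip{\Psi_s(x),\Psi_s(x')}|\lesssim s^\beta(1+|x-x'|/s)^{-n-1}.
\]
Schur's test gives $\int_U\ip{\Psi_s(x),e}^2dx\lesssim s^{n+\beta}\|e\|^2$ for every vector $e$. Take $e=\Phi(\exp_ysw)-\Phi(y)$. We find that
\[
I_s(x)=\int\varphi(u)\big(\dd^\beta(x+su,\exp_ysw)-\dd^\beta(x+su,y)\big)du
\]
satisfies
\begin{equation}\label{eq:I}
\int_UI_s(x)^2dx\lesssim s^{n+2\beta}.
\end{equation}

Let $x\in\Sigma\cap U$, and let $m(u,w)$ be the minimum in \eqref{eq:first}. Then
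\[
I_s(x)/s\to\beta\,\dd^{\beta-1}(x,y)\int\varphi(u)\big(m(u,w)-m(u,0)\big)du.
\]
The function $m(\cdot,w)-m(\cdot,0)$ is bounded. Along the ray in the direction $\gamma_x'$ of a minimizing geodesic, it tends to $\ip{\gamma'_y,w}$. Since there are two such geodesics, it is nonconstant for suitable $w$, and so it is not a polynomial. The limit above is therefore nonzero for some pair $(\varphi,w)$, which can be taken from a fixed countable dense family.

So $\Sigma\cap U$ is a countable union of sets $\Sigma'$, on each of which $|I_s|\ge s/l$ for all $s\le1/l$, with $\varphi,w,l$ fixed. The functions $I_s$ are uniformly Lipschitz. Hence $|I_s|\ge s/(2l)$ on the $cs$-neighborhood of $\Sigma'$ in $U$, for some $c>0$. By \eqref{eq:I}, this neighborhood has volume $\lesssim s^{n+2\beta-2}=o(s^{n-1})$. The claim follows.

\medskip\noindent{\em Step 2: all cut loci are points.}
Away from $y$, the function $\dd(\cdot,y)$ is locally semiconcave, and it fails to be differentiable exactly on $\Sigma$. At $x\in\Sigma$, the set $D^*$ consists of the unit vectors $-\gamma'_x$. By Step 1 and \cite{albano}, the boundary of its convex hull does not meet the open unit ball. The hull itself does meet that ball, so it contains it. Thus $D^*$ is the whole unit sphere.

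The map $\gamma'_x\mapsto\gamma'_y$ is then a continuous injection between spheres of the same dimension, and so it is onto. Hence all geodesics from $y$ minimize until they reach $x$. Finally, $\Sigma$ is not empty, because it contains any point farthest from $y$. So the cut locus of each $y$ is a single point $\mathcal A(y)$, at distance $\mathcal L(y)=\max\dd(y,\cdot)$.

\medskip\noindent{\em Step 3: $\mathcal L$ is constant.}
The function $\mathcal L$ is Lipschitz. For every unit vector $v$ at $y$ we have $\mathcal A(y)=\exp_y(\mathcal L(y)v)$, so $\mathcal A$ is differentiable wherever $\mathcal L$ is. At such a point, let $v'$ be the velocity at $\mathcal A(y)$ of the geodesic with initial velocity $v$. The first variation of length gives
\[
(d\mathcal A)^*v'=v+\nabla\mathcal L.
\]
As $v$ varies, $v'$ runs over the whole unit sphere, so the left-hand side runs over a set symmetric about the origin. The right-hand side runs over a sphere centered at $\nabla\mathcal L$. Hence $\nabla\mathcal L=0$. Thus $\mathcal L$ is constant, and $\MM$ is a round sphere.
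\end{proof}

\begin{thebibliography}{99}
\bibitem{albano} P.~Albano and P.~Cannarsa. Structural properties of singularities of semiconcave functions. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 28:719--740, 1999.
\bibitem{agv} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko. {\em Singularities of Differentiable Maps, Volume I}. Birkh\"auser, 1985.
\bibitem{aurzada} F.~Aurzada and M.~Helmer. Persistence probabilities of fractional L\'evy fields indexed by hyperbolic space and other Riemannian manifolds. arXiv:2608.17463, 2026.
\bibitem{besse} A.~L. Besse. {\em Manifolds All of Whose Geodesics Are Closed}. Springer, 1978. Appendices D (M.~Berger) and E (J.~L. Kazdan).
\bibitem{fuwang} Z.~Fu and Y.~Wang. Stable processes with stationary increments parameterized by metric spaces. arXiv preprint, 2018.
\bibitem{hjorth} P.~G. Hjorth, S.~L. Kokkendorff and S.~Markvorsen. Hyperbolic spaces are of strictly negative type. {\em Proc. Amer. Math. Soc.}, 130:175--181, 2002.
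\bibitem{istas06} J.~Istas. On fractional stable fields indexed by metric spaces. {\em Electron. Commun. Probab.}, 11:242--251, 2006.
\bibitem{istas12} J.~Istas. Manifold indexed fractional fields. {\em ESAIM Probab. Stat.}, 16:222--276, 2012.
\bibitem{kokk} S.~L. Kokkendorff. Does negative type characterize the round sphere? {\em Proc. Amer. Math. Soc.}, 135:3695--3702, 2007.
\bibitem{krivine} J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. {\em Adv. Math.}, 31:16--30, 1979.
\bibitem{levy} P.~L\'evy. {\em Processus stochastiques et mouvement brownien}. Gauthier-Villars, second edition, 1965.
\bibitem{mendel} M.~Mendel and A.~Naor. Euclidean quotients of finite metric spaces. {\em Adv. Math.}, 189:451--494, 2004.
\bibitem{robertson} G.~Robertson and T.~Steger. Negative definite kernels and a dynamical characterization of property (T) for countable groups. {\em Ergodic Theory Dynam. Systems}, 18:247--253, 1998.
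\bibitem{samorodnitsky} G.~Samorodnitsky and M.~S. Taqqu. {\em Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.
\bibitem{stein} E.~M. Stein. {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.
\bibitem{takenaka81} S.~Takenaka, I.~Kubo and H.~Urakawa. Brownian motion parametrized with metric space of constant curvature. {\em Nagoya Math. J.}, 82:131--140, 1981.
\bibitem{venet-cyl} N.~Venet. Nonexistence of fractional Brownian fields indexed by cylinders. arXiv:1612.05983, 2016.
\bibitem{venet} N.~Venet. On the existence of fractional Brownian fields indexed by manifolds with closed geodesics. arXiv:1612.05984, 2016.
\bibitem{wendland} H.~Wendland. {\em Scattered Data Approximation}. Cambridge University Press, 2005.
\bibitem{yang} C.~T. Yang. Odd-dimensional wiedersehen manifolds are spheres. {\em J. Differential Geom.}, 15:91--96, 1980.
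\end{thebibliography}
\end{document}
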